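# On the constant in the Szemerédi–Trotter theorem

Claude

*Autonomous unpublished manuscript*

**Résumé :** Nous montrons que le théorème de Szemerédi–Trotter vaut, dans le plan réel, avec toute constante principale supérieure à $(9\pi^2/16)^{1/3}$.

**Abstract:** We show that $m$ points and $n$ lines in the real plane have at most $(c+\varepsilon)(mn)^{2/3}+C_\varepsilon(m+n)$ incidences, where $c=(9\pi^2/16)^{1/3}<1.771$ (Theorem 3.1). The crossing lemma currently gives $2.40$, and no improvement of its constant can give less than $c$.

## 1. Introduction

Szemerédi and Trotter [ST] proved that the number $I$ of incidences between $m$ points and $n$ lines of $\mathbb R^2$ satisfies $I\le c\,(mn)^{2/3}+C(m+n)$. The infimum $c_*$ of the admissible leading constants is unknown. Balko, Sheffer and Tang [BST] obtain from grids a lower bound of about $1.27$.

Since Székely's proof [Sz], progress on the upper bound has come from the crossing lemma. If graphs with $v$ vertices and $e\gg v$ edges need $\gamma e^3/v^2$ crossings, then $c_*\le(2\gamma)^{-1/3}$. This gave $2.57$ in [PT], $2.5$ in [PRTT] and $2.44$ in [Ac], and the value $\gamma=1/27.48$ of [BK] gives $2.40$. The method has a limit, because drawings due to Pach and Tóth show that $\gamma\le 8/(9\pi^2)$ (see [CSSW]). In another direction, Lewko [Le] has recently extended the theorem to arbitrary fields, with an extra term in positive characteristic.

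We prove that $c_*\le(9\pi^2/16)^{1/3}$. This is exactly the bound that would follow if the drawings of Pach and Tóth were optimal. We do not determine $c_*$ itself, and we prove nothing new about crossing numbers of general graphs.

The idea is that, at a suitable scale, the crossings of a large arrangement are described by convex arcs. We use this once in the dual plane, which produces a factor $9/8$. We use it again in the original plane, where the affine isoperimetric inequality produces a factor $\pi^2/2$. The rhombic tiling attached to an arrangement is classical (see [El]). Limits of height functions are used as in [CKP], and affine length already governs the count of convex lattice polygons [Ba].

### 1.1 Notations

Given finite sets $P$ of points and $L$ of lines, an *edge* is a closed segment joining two consecutive points of $P$ on a line of $L$. There are at least $I-n$ edges. We need the crossing lemma [ACNS] only in its crude form: a simple graph drawn with $v$ vertices, $e$ edges and $x$ crossing pairs of straight edges satisfies
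$$e\le 4v+4v^{2/3}x^{1/3}.\tag{1}$$

We write $v\wedge v'=\det(v,v')$, and $\|\mu\|$ for the mass of a positive measure. Let $\Psi$ be the countable set of continuous piecewise affine functions on $[0,1]$ whose graphs have rational vertices.

An *arc* is a nondecreasing function $\theta:[0,l]\to[0,\pi]$. We put
$$\omega_\theta=\sin(\theta(w')-\theta(w))\,dw\,dw'\quad\text{on }\{w<w'\},\qquad \Omega(\theta)=\int_0^l\theta'(w)^{1/3}dw .$$
The curve with unit tangent $e^{i\theta(w)}$ is half the boundary of a centrally symmetric convex set. This set has perimeter $2l$, area $\|\omega_\theta\|$ and affine perimeter $2\Omega(\theta)$. By Blaschke's affine isoperimetric inequality, the cube of the affine perimeter of any plane convex body is at most $8\pi^2$ times its area (see [Hu] for nonsmooth bodies). Thus
$$\Omega(\theta)^3\le\pi^2\|\omega_\theta\|.\tag{2}$$

## 2. Link between crossings and convex arcs

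Let $\xi$ be an $\mathbb R^2$-valued measure on $[0,1]$, with total variation measure $|\xi|$. We denote by $\xi\wedge\xi$ the measure $\xi(da)\wedge\xi(da')$ on $\{a<a'\}$, and call $\xi$ *convex* if this measure is nonnegative and nonzero.

A convex measure defines an arc. Indeed, write $\xi=v\,|\xi|$. Then $v(a)\wedge v(a')\ge0$ for all $|\xi|$-Lebesgue points $a<a'$ of $v$. Take as a basis two such values with positive determinant. The values before, between and after them lie in the fourth, first and second quadrants respectively. It follows that, after a rotation, $v$ has a nondecreasing argument in $[0,\pi]$. Put
$$w(a)=|\xi|([0,a]),\qquad a(w)=\min\{a: w(a)\ge w\},\qquad \theta(w)=\arg v(a(w)).$$
The map $w\mapsto a(w)$ sends Lebesgue measure to $|\xi|$, and sends $\omega_\theta$ to $\xi\wedge\xi$.

Now consider $N$ nonvertical lines $\ell_1,\dots,\ell_N$ and a closed vertical strip $\Sigma$, possibly the whole plane. Assume that whenever two of the lines meet in $\Sigma$, the one with the larger number has the larger slope. We call $a_i=i/N$ the *index* of $\ell_i$.

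Sweep $\Sigma$ from left to right. The bottom-to-top order of the lines changes by adjacent transpositions, one for each pair meeting in $\Sigma$; at a $k$-fold point we perform $\binom k2$ of them. Represent each order by the path from the origin whose steps are the vectors $(1,a_i)/N$, taken in that order. Transposing $i<j$ lowers the path across a parallelogram of area $(a_j-a_i)/N^2$, the *tile* of the pair. The tiles therefore have disjoint interiors and fill the part of $[0,1]^2$ between the first and last paths.

For $\psi\in\Psi$, define $h_\psi$ as follows. It vanishes at the origin, increases linearly by $\psi(a_i)/N$ along each step $i$, is affine on each tile, and is constant on vertical rays outside the tiled region. It is continuous, and its Lipschitz constant is bounded in terms of $\psi$ alone. For $p\in\Sigma$ put
$$\Phi(p)=\frac1N\sum_{\ell_i\text{ strictly below }p}(1,a_i),\qquad\text{so that}\qquad h_\psi(\Phi(p))=\frac1N\sum_{\ell_i\text{ strictly below }p}\psi(a_i).\tag{3}$$
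If $k$ lines pass through $p$, the tiles of their pairs lie within $\sqrt2\,k/N$ of $\Phi(p)$.

The *crossing measure* $\mathcal X$ on $\mathbb R^2\times[0,1]^2$ gives each pair $i<j$ meeting in $\Sigma$ the mass $N^{-2}$, spread uniformly on (its tile)$\,\times\{(a_i,a_j)\}$. Computing tile by tile gives
$$\int\phi(z)\big(\psi(a)\chi(a')-\psi(a')\chi(a)\big)\,d\mathcal X=\int\phi\;\nabla h_\psi\wedge\nabla h_\chi\,dz.\tag{4}$$
Moreover the projection of $(a'-a)\mathcal X$ to $\mathbb R^2$ is at most Lebesgue measure. These properties and the Lipschitz bounds survive *rescaling*, by which we mean translating, dividing $z$ and $h_\psi$ by some $\rho>0$, and dividing $\mathcal X$ by $\rho^2$. We extend $h_\psi$ by constants to the left and right of $[0,1]\times\mathbb R$.

**Proposition 2.1.** *Consider a sequence of such tilings,'possibly rescaled, restricted to the closed unit square. Suppose that the crossing measures converge weakly to a finite measure $\mathcal X$ with no mass on $\{a=a'\}$. Suppose also that each $h_\psi$, up to additive constants, converges uniformly to a limit still denoted $h_\psi$.*

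*Then $\mathcal X=dz\otimes\mathcal X_z$. For almost every $z$ with $\mathcal X_z\ne0$, there is a convex measure $\xi_z$ such that*
$$\mathcal X_z=\xi_z\wedge\xi_z,\qquad\nabla h_\psi(z)=\xi_z(\psi):=\int\psi\,d\xi_z\quad(\psi\in\Psi).$$

**Proof of Proposition 2.1.** The bound on the projection of $(a'-a)\mathcal X$ passes to the limit. As $a'>a$ almost everywhere, the projection of $\mathcal X$ is absolutely continuous. Jacobians are weakly continuous under uniform convergence with bounded Lipschitz constants, so (4) also passes to the limit. Thus, for almost every $z$ and all $\psi,\chi\in\Psi$,
$$\int\big(\psi(a)\chi(a')-\psi(a')\chi(a)\big)\,d\mathcal X_z=\nabla h_\psi(z)\wedge\nabla h_\chi(z).\tag{5}$$

Suppose $\mathcal X_z\neq0$. Taking the functions $1$ and $a$ in (5) shows that their two gradients form a basis. Taking each of them for $\chi$ then shows that $|\nabla h_\psi(z)|\le C_z\sup|\psi|$. Hence $\psi\mapsto\nabla h_\psi(z)$ is given by a measure $\xi_z$. By (5), the antisymmetrization of $\mathcal X_z$ is $\xi_z(da)\wedge\xi_z(da')$. It remains to restrict to $\{a<a'\}$. $\square$

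By the Arzelà–Ascoli theorem, the hypothesis on the $h_\psi$ always holds along a subsequence.

## 3. Incidences in the real plane

**Theorem 3.1.** *For every $c>(9\pi^2/16)^{1/3}=1.7706\ldots$ there is a constant $C$ such that any $m$ points and $n$ lines of $\mathbb R^2$ satisfy*
$$I\le c\,(mn)^{2/3}+C(m+n).$$

**Remark 1.** It follows that $m$ points have at most $(9\pi^2/16+o(1))\,m^2/k^3$ lines containing $k$ or more of them, when $k\to\infty$ and $k=o(\sqrt m)$.

**Remark 2.** The proof uses compactness and gives no value for $C$.

The theorem is proved in Section 4. It rests on the following inequality, which bounds edges by pairs of points.

Let $P$ have distinct abscissae, and let $S$ be a compact interval. A pair of points of $P$ is *admissible* if its slope lies in $S$. A *labelling* is a map $u:P\to[0,1]$ such that $u(p)\le u(p')$ whenever $\{p,p'\}$ is admissible and $p$ is to the left of $p'$.

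**Proposition 3.2.** *For every $\varepsilon>0$ there are an integer $q$, a continuous $\kappa:[0,1]\to[0,\infty)$ with $\int_0^1t\,\kappa(t)\,dt\le1+\varepsilon$, and a function $m_0$ with the following property.*

*Let $\lambda\ge1$ be an integer and let $m\ge m_0(\lambda)$. For at most $m$ labelled points and $n$ lines with slopes in $S$, the number $E$ of edges satisfies*
$$E\le(\lambda+q)\,n+\frac1{6\lambda^2}\sum_{\{p,p'\}\text{ admissible}}\kappa\big(|u(p)-u(p')|\big)+\frac{m^2}{\lambda^3}.$$

**Proof of Proposition 3.2.** We first choose $q$ and $\kappa$ by solving the corresponding problem on one arc.

**Lemma 3.3.** *There are $q$ and $\kappa$ as above with the following property. Let $\xi$ be convex and $u:[0,1]\to[0,1]$ nondecreasing. Let $0\le e\le\xi\wedge\xi$ be a measure with $e\{a<t<a'\}\le f$ for every rational $t$. Then*
$$\|e\|\le qf+\Big(\frac98\,f^2\int\kappa(u(a')-u(a))\,d(\xi\wedge\xi)\Big)^{1/3}.$$

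**Proof of Lemma 3.3.** The statement is unchanged if we apply to $\xi$ a linear map of determinant $1$. By John's theorem, we may assume that the convex set of the arc $\theta$ of $\xi$ lies between discs of radii $r$ and $\sqrt2\,r$. Then $l^2\le2\pi\|\omega_\theta\|$. By homogeneity we may take $l=1$.

Lift $u$, and the density of $e$ with respect to $\xi\wedge\xi$, by the map $w\mapsto a(w)$. We obtain a nondecreasing function $u(w)$ and a measure $e\le\omega_\theta$ of the same mass. Before lifting, approximation by rationals gives $e\{a<t\le a'\}\le f$ and $e\{a\le t<a'\}\le f$ for every $t$. After lifting, $e\{w<s<w'\}$ is a convex combination of these two numbers for $t=a(s)$. So it is at most $f$ for every $s$.

*An interval.* Let $\theta$ vary by at most $\delta$ on an interval $J$. For $\tau>0$, integrate the inequality
$$1\le\frac{w'-w}\tau+\Big(1-\frac{w'-w}\tau\Big)_+$$
against $e$ on $J^2$. The first term gives at most $f|J|/\tau$. For the second we use $e\le(\theta(w')-\theta(w))\,dw\,dw'$. The integral of $\theta(w+t)-\theta(w)$ over $\{w: w,w+t\in J\}$ is at most $t\delta$, so the second term gives at most $\delta\tau^2/6$. Optimizing $\tau$, we get
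$$e(J^2)^3\le\tfrac98f^2|J|^2\delta .$$

Extend $\theta$ by $0$ to the left of $0$ and by $\pi$ to the right of $1$. Let $\delta_i$ be the Stieltjes mass $d\theta\big([\frac{i-1}k,\frac ik]\big)$, and put $\Omega_k=\sum_{i=1}^k(\delta_i/k^2)^{1/3}$. The pairs straddling a given division point have mass at most $f$. Hence, for every $k$,
$$\|e\|\le kf+\big(\tfrac98f^2\,\Omega_k^3\big)^{1/3}.\tag{6}$$

*A fixed arc.* The step function with values $k\delta_i$ tends to $\theta'$ almost everywhere, and its integral is at most $2\pi$. Its cube roots are thus uniformly integrable. So $\Omega_k\to\Omega(\theta)$, and $\Omega_k^3\le2\pi$.

Put $\kappa_k(t)=6k^2(1-kt)_+$, so that $\int_0^1t\,\kappa_k(t)\,dt=1$, and let
$$T_k=\int\kappa_k(u(w')-u(w))\,d\omega_\theta .$$
Substitute $w'=w+s/k$. Fatou's lemma, followed by Hölder's inequality and $\int u'\le1$, gives
$$\liminf T_k\ge\int_{\{\theta'>0\}}\frac{\theta'}{u'^2}\,dw\ge\Omega(\theta)^3 .$$
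So $g_k=T_k-\Omega_k^3$ satisfies $g_k\ge-2\pi$ and $\liminf g_k\ge0$.

*Uniformity.* The pairs $(\theta,u)$ form a compact subset $\mathcal C$ of $L^1\times L^1$. On $\mathcal C$, the function $T_k$ is continuous and $\Omega_k$ is upper semicontinuous. Thus $g_k$ is bounded and lower semicontinuous.

Let $\eta=\varepsilon/\pi$. By Fatou's lemma, every probability measure $\mathbb P$ on $\mathcal C$ satisfies $\int g_k\,d\mathbb P>-\eta$ for some $k$. These conditions are open in $\mathbb P$, so by compactness we can always take $k\le q$, for a fixed $q$. The convex set of vectors $(\int g_k\,d\mathbb P)_{k\le q}$ therefore misses the open orthant $\{x_k<-\eta\text{ for all }k\}$. Separating these two sets yields weights $c_k\ge0$ of sum $1$ such that $\sum c_kg_k\ge-\eta$ on $\mathcal C$.

Since $1\le2\pi\|\omega_\theta\|$, we conclude that
$$\min_{k\le q}\Omega_k^3\le\sum c_kT_k+2\varepsilon\|\omega_\theta\| .$$
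By (6), the lemma holds with $\kappa=\sum c_k\kappa_k+2\varepsilon$. $\square$

We return to the proposition. Suppose that, for a fixed $\lambda$, it fails along a sequence with $m\to\infty$. Let $N\le m$ be the number of points. Since $N^2\ge E>m^2/\lambda^3$, we have $N\to\infty$. Discard the lines carrying no edge, so that $n\le N^2$. Discard also those with more than $\sqrt N$ points; by counting pairs, they carry at most $N^{3/2}$ edges.

Number the points by increasing label, breaking ties by abscissa. Replace the point $(x,y)$ by the graph of $s\mapsto xs-y$. Two of these dual lines meet in $\Sigma=S\times\mathbb R$ exactly when the pair is admissible, and the numbering satisfies the assumption of Section 2.

Let $e\le\mathcal X$ be the part of the crossing measure coming from pairs that are edges. For each of the $n$ lines, with dual point $p$, put mass $N^{-2}$ at $\Phi(p)$, and call the resulting measure $\mu$. The tiles of the edges of this line are within $\sqrt{2/N}$ of $\Phi(p)$. Numbers increase along the line, so for each $t$ at most one of its edges has $a<t<a'$.

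Along a subsequence, $\mathcal X$, $e$ and $\mu$ converge weakly. The labels, viewed as nondecreasing functions of $a$, converge to a function $u$ at its continuity points. The limit $\mathcal X$ has $(a,a')$-marginal at most Lebesgue measure. Hence Proposition 2.1 applies, and $N^{-2}\sum\kappa$ tends to $\int\kappa(u(a')-u(a))\,d\mathcal X$.

In the limit, the restriction of $e$ to the open set $\{a<t<a'\}$ projects to a measure at most $\mu$. Let $f(z)$ be the density of the absolutely continuous part of $\mu$. For almost every $z$ we then have $e_z\le\mathcal X_z$, and $e_z\{a<t<a'\}\le f(z)$ for all rational $t$.

Apply Lemma 3.3 at each such $z$ with $\mathcal X_z\ne0$. Use the arithmetic-geometric mean inequality in the form $(\frac98f^2T)^{1/3}\le\lambda f+T/(6\lambda^2)$, and integrate. We obtain
$$\|e\|\le(\lambda+q)\|\mu\|+\frac1{6\lambda^2}\int\kappa(u(a')-u(a))\,d\mathcal X .$$
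But along our sequence the left side exceeds the right side by at least $\lambda^{-3}$ in the limit, a contradiction. $\square$

**Example.** Take Elekes's grid $\{1,\dots,k\}\times\{1,\dots,H\}$, with the lines $y=sx+t$ for integers $1\le s\le D$ and $1\le t\le H$. Let $k\to\infty$ with $kD\ll H\ll k^2D$, and take $S=[1,D]$ and $u=x/k$. There are $(1+o(1))kDH$ edges, and the sum in the proposition is at most $(1+\varepsilon+o(1))k^3DH$. For the best $\lambda$, the right side is at most about $(9/8)^{1/3}kDH$. So the proposition is sharp up to a factor of about $1.04$.

## 4. Sectors, blow-ups and affine length

### 4.1 Outline of the proof

The error term in Proposition 3.2 is useful only when the number of points per line grows very slowly. Starting from a sequence of counterexamples, we therefore select a small square of the tiling which is still a counterexample, and which is only slightly wider than a typical edge.

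We then pass to the limit in this square. At almost every point, the points of $P$ have a density and the lines are described by an arc. We apply Proposition 3.2 to each narrow sector of slopes. This bounds the density of edges by the affine length of the arc. Finally, (2) compares this length with the density of crossings.

### 4.2 Details of the proof

Suppose that Theorem 3.1 is false. There is then a sequence of configurations with
$$I/m\to\infty,\qquad I/n\to\infty,\qquad I^3/(mn)^2\to K>9\pi^2/16,$$
and $K$ is finite by (1). Fix $\varepsilon>0$ such that
$$\beta:=\Big(\frac{9\pi^2(1+\varepsilon)}{16K}\Big)^{1/3}<1,$$
and take $q,\kappa,m_0$ from Proposition 3.2.

After a projective transformation, no line is vertical, no two lines are parallel, and the points have distinct abscissae. Number the lines by slope and form the tiling of Section 2, with $\Sigma=\mathbb R^2$.

**The square**

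Choose $R\to\infty$ so slowly that $\rho:=Rn/I\to0$, and that $m_0(\lambda)\le I/m$ for all $\lambda\le R^2$. Put $\bar m=m\rho^2$, $\bar n=n\rho$ and $\bar I=I\rho^2$. Then
$$\bar I=R\bar n,\qquad\frac{\bar m^2}{R^2\bar I}\to\frac1K,\qquad\bar m\ge \frac Im\ \text{ eventually}.\tag{7}$$

A line meets at most two edges of another line, and eventually $I\le 2n^2$ because $I\le m+n^2$. So there are at most $4n^2$ pairs formed by an edge and a line meeting it. Discard the edges met by more than $\bar n/\sqrt R$ lines; there are at most $4I/\sqrt R$ of them.

We *locate* a remaining edge at $\Phi(p)$, where $p$ is its left endpoint. Let $p'$ be any point of this edge. By (3), both $\Phi(p')$ and the tiles of the pairs of lines through $p'$ lie within $3\rho/\sqrt R$ of $\Phi(p)$.

By averaging, there is a square grid of mesh $\rho$ such that only $o(I)$ edges are located within $3\rho/\sqrt R$ of its lines. Discard these too.

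Let $\mathcal E$ give each remaining edge the mass $1/I$ at (its location, the index of its line). Let $\mathcal N$ give each $p\in P$ the mass $1/m$ at $\Phi(p)$. Let $\mathcal X^*=(a'-a)^{-1/2}\mathcal X$. Then
$$\|\mathcal E\|\to1,\qquad\|\mathcal N\|=1,\qquad\|\mathcal X\|\le\tfrac12,\qquad\|\mathcal X^*\|\le2 .$$
We use the same letters for the projections of these measures to $\mathbb R^2$.

Let $U$ be a subset of a grid square $Q$, and let $U^+$ be its $3\rho/\sqrt R$-neighbourhood in $Q$. Let $J$ be an interval of indices. Apply (1) to the edges counted by $\mathcal E(U\times J)$. Since $(mn)^{2/3}\le I$, we get
$$\mathcal E(U\times J)\le\frac{4m}I\,\mathcal N(U^+)+4\,\mathcal N(U^+)^{2/3}\mathcal X(U^+\times J^2)^{1/3}.\tag{8}$$

At most $2/\rho^2$ grid squares meet $[0,1]^2$. Fix $\eta>0$ with $\beta+4\eta<1$. Comparing total masses, we find a square $Q$ with
$$\mathcal E(Q)\ge\tfrac23\beta\big(\mathcal N(Q)+\mathcal X(Q)\big)+\eta\big(\mathcal X^*(Q)+\rho^2\big).\tag{9}$$
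Together, (8) and (9) show first that $\mathcal N(Q)=O(\mathcal X(Q))$, and then that $\mathcal E(Q)$ and $\mathcal X^*(Q)$ are $O(\mathcal X(Q))$. By Hölder's inequality,
$$\mathcal X(Q)\le\mathcal X^*(Q)^{2/3}\Big(\int_Q(a'-a)\,d\mathcal X\Big)^{1/3}\le\mathcal X^*(Q)^{2/3}\rho^{2/3}.$$
Hence all four masses are $O(\rho^2)$.

**The limit**

Rescale $Q$ to the unit square, dividing all masses by $\rho^2$. An edge now has mass $1/\bar I$, a point has mass $1/\bar m$, and the factor $1/N$ in (3) becomes $1/\bar n$.

Pass to a subsequence along which the measures and the functions $h_\psi$ converge. From now on $\mathcal E,\mathcal N,\mathcal X$ denote the limits. The bound on $\mathcal X^*$ shows that $\mathcal X$ has no mass on $\{a=a'\}$, so Proposition 2.1 applies. By (9),
$$\|\mathcal E\|\ge\tfrac23\beta\big(\|\mathcal N\|+\|\mathcal X\|\big)+\eta.\tag{10}$$

Let $U$ and $J$ be compact. Applying (8) to open neighbourhoods of them, and shrinking these after taking the limit, gives
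$$\mathcal E(U\times J)\le4\,\mathcal N(U)^{2/3}\mathcal X(U\times J^2)^{1/3}.$$
In particular $\mathcal E=dz\otimes\mathcal E_z$. Let $\nu(z)$ be the density of the absolutely continuous part of $\mathcal N$. Differentiating, we find that for almost every $z$
$$\mathcal E_z(J)\le4\,\nu(z)^{2/3}\mathcal X_z(J^2)^{1/3}.\tag{11}$$
This holds first for rational closed intervals $J$, and then for all intervals by monotone limits. It implies that $\mathcal E_z$ has no atoms.

We shall prove that, for almost every $z$,
$$\|\mathcal E_z\|\le\beta\,\nu(z)^{2/3}\big(2\|\mathcal X_z\|\big)^{1/3}.\tag{12}$$
The right side is at most $\frac23\beta(\nu(z)+\|\mathcal X_z\|)$. So (12) contradicts (10) and proves the theorem.

By (11) we may assume that $\nu=\nu(z)>0$ and $\mathcal X_z\ne0$. We may also assume that $z$ is interior to the square, that all the limits $h_\psi$ are differentiable at $z$, and that Proposition 2.1 provides $\xi=\xi_z$. Finally, we take $z$ to be a Lebesgue point of $\mathcal N$, and of $\mathcal E(\cdot\times J)$ for every rational interval $J$. Put
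$$B=\frac{9(1+\varepsilon)}{8K}\,\nu^2 .$$

**One sector**

**Lemma 4.1.** *Let $0<b<b'<1$. Let $\psi_-,\psi_+\in\Psi$ be nonnegative and supported in $[0,b]$ and $[b',1]$ respectively. Suppose that $\xi(\psi_-)$ and $\xi(\psi_+)$ are independent and make an angle $\vartheta$. Then*
$$\mathcal E_z((b,b'))^3\le B\;|\xi|((b,b'))^2\cdot2\tan(\vartheta/2).$$

**Proof of Lemma 4.1.** It suffices to bound $\mathcal E_z(J)$ for a rational open interval $J$ with closure in $(b,b')$. Choose $\chi\in\Psi$ with $1_J\le\chi\le1_{(b,b')}$. For each term of the sequence, put
$$g_\pm=\frac{h_{\psi_\pm}-h_{\psi_\pm}(z)}{|\xi(\psi_\pm)|},\qquad X=g_--g_+,\qquad Y=\frac{g_-+g_+}2 .$$
We evaluate these functions on $P$ through $\Phi$.

The limits of $g_\pm$ have unit gradients at $z$. So the differential $D$ at $z$ of the limit of $(X,Y)$ satisfies $|\det D|=\sin\vartheta$, and $v=D^{-1}(0,1)$ has length $1/\cos(\vartheta/2)$. For fixed $M$ and small $r$, consider the parallelogram
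$$W=z+D^{-1}\big((0,r)\times(0,Mr)\big),$$
of area $Mr^2/\sin\vartheta$. We take limits first along the sequence, and then as $r\to0$.

We apply Proposition 3.2 to the points $p$ with $\Phi(p)\in W$, and to the $n'$ lines of index in $J$ that contain one of them. Let $S$ be the convex hull of the slopes of all lines with index in $J$.

*Pairs.* Let $\{p,p'\}$ be admissible, with $p$ on the left. A line of index at most $b$ that is strictly below $p$ is strictly below $p'$. A line of index at least $b'$ that is strictly below $p'$ is strictly below $p$. By (3), $g_-(p')\ge g_-(p)$ and $g_+(p')\le g_+(p)$, that is,
$$|Y(p')-Y(p)|\le\tfrac12\big(X(p')-X(p)\big).$$
So $u=X/r$, truncated to $[0,1]$, is a labelling. In the coordinates $(X/r,Y/r)$, the measure $r^{-2}\mathcal N$ tends to $\nu/\sin\vartheta$ times Lebesgue measure. The cone above has width $t$ at horizontal distance $t$. Therefore
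$$T:=\limsup\ \bar m^{-2}\sum_{\text{admissible}}\kappa\ \le\ \big(1+\varepsilon+o(1)\big)\frac{\nu^2Mr^4}{\sin^2\vartheta}.\tag{13}$$

*Lines.* Suppose that two points satisfy $g_\pm(p')>g_\pm(p)$ for both signs. By (3), some line of index at most $b$ and some line of index at least $b'$ are strictly below $p'$ but not strictly below $p$. Hence $y-sx$ is larger at $p'$ than at $p$ when $s$ is either of their slopes. By linearity, the same is true for the slope of every line with index in $(b,b')$.

Since $\nu>0$, there are points $p_-,p_+\in P$ near $z$ whose coordinates $(X,Y)$ are within $o(r)$ of $(0,-r)$ and $(0,(M+1)r)$. Whenever $\Phi(p)\in W$, we have
$$g_\pm(p_-)<g_\pm(p)<g_\pm(p_+).$$
So each of the $n'$ lines passes strictly above $p_-$ and strictly below $p_+$. Moreover, every line of index in $(b,b')$ that is strictly below $p_-$ is strictly below $p_+$. By (3), $n'/\bar n\le h_\chi(p_+)-h_\chi(p_-)$. The limit of this difference is $(M+2)r\,\xi(\chi)\cdot v+o(r)$, whence
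$$\Lambda:=\limsup\frac{n'}{\bar n}\le\frac{(M+2)\,r\,|\xi|((b,b'))}{\cos(\vartheta/2)}+o(r).\tag{14}$$

*Edges.* The number of edges with index in $J$ and both ends in $W$ is at least $(\mathcal E(W\times J)-o(1))\bar I$. The number of points is $O(\bar m)$. By (7) and the choice of $R$, Proposition 3.2 applies with $\lambda=\lceil\tau R\rceil$ for any fixed $\tau>0$. Divide it by $\bar I$ and use (7). The term in $q$ and the error term are $O(1/R)$, so
$$\mathcal E(W\times J)\le\tau\Lambda+\frac T{6K\tau^2}.$$
Optimizing $\tau$ gives $\mathcal E(W\times J)^3\le\frac9{8K}\Lambda^2T$.

Now insert (13) and (14), divide by the cube of the area of $W$, and let $r\to0$. We obtain
$$\mathcal E_z(J)^3\le B\Big(\frac{M+2}M\Big)^2|\xi|((b,b'))^2\,\frac{\sin\vartheta}{\cos^2(\vartheta/2)}.$$
It remains to let $M\to\infty$. $\square$

**The sum over all sectors**

Let $\theta:[0,l]\to[0,\pi]$ be the arc of $\xi$, and let $\iota$ be the image of $\mathcal E_z$ under $a\mapsto w(a)$. We claim that
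$$\iota\le\big(B\,\theta'(w)\big)^{1/3}dw.\tag{15}$$

Let $J$ be the interior of the preimage of an interval $[w_1,w_2]$. Then $a(w)\in J$ implies $w\in[w_1,w_2]$, so
$$\mathcal X_z(J^2)\le(w_2-w_1)^2\big(\theta(w_2)-\theta(w_1)\big).$$
As $\mathcal E_z$ has no atoms, (11) gives
$$\iota([w_1,w_2])\le4\nu^{2/3}(w_2-w_1)^{2/3}\big(\theta(w_2)-\theta(w_1)\big)^{1/3}.$$
Summing over disjoint intervals with Hölder's inequality, we see that $\iota$ is absolutely continuous. The same bound shows that its density vanishes where $\theta'=0$.

Now let $w_0\in(0,l)$ be a point where $\theta'(w_0)$ exists and is positive. Fix $\sigma>0$ and put
$$w_k^\pm=w_0\pm(1+k\sigma)\delta,\qquad 0\le k\le4 .$$
For small $\delta$, the function $\theta$ takes distinct values at these ten points. So the numbers $a_k^\pm=a(w_k^\pm)$ are distinct.

Choose $b\in(a_2^-,a_1^-)$ and $b'\in(a_1^+,a_2^+)$. The interval $(b,b')$ contains the preimage of $[w_0-\delta,w_0+\delta]$, and
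$$|\xi|((b,b'))\le2(1+2\sigma)\delta .$$
Choose $\psi_+\ge0$ in $\Psi$, supported in $(b',a_4^+)$ and positive on $[a_2^+,a_3^+]$. Choose $\psi_-$ symmetrically. The vectors $\xi(\psi_\pm)$ are nonzero, with arguments in the disjoint intervals $[\theta(w_4^-),\theta(w_1^-)]$ and $[\theta(w_1^+),\theta(w_4^+)]$. Thus
$$0<\vartheta\le2(1+4\sigma)\,\delta\,\theta'(w_0)+o(\delta).$$
Apply Lemma 4.1, divide by $(2\delta)^3$, and let $\delta\to0$ and then $\sigma\to0$. This proves (15).

Finally $\|\omega_\theta\|=\|\mathcal X_z\|$, so (15) and (2) give
$$\|\mathcal E_z\|^3\le B\,\Omega(\theta)^3\le\pi^2B\,\|\mathcal X_z\|=\beta^3\nu^2\cdot2\|\mathcal X_z\| .$$
This is (12), and Theorem 3.1 is proved. $\square$
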